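\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,ytableau,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\ytableausetup{mathmode,boxsize=1.3em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\rm(\arabic*)}}

\newcommand{\C}{\mathbb C}
\newcommand{\SG}{\mathfrak S}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sfB}{\mathsf B}
\newcommand{\sfread}{\mathsf{read}}
\newcommand{\bfG}{\mathbf G}
\newcommand{\bfN}{\mathbf N}
\newcommand{\bfP}{\mathbf P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
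\newcommand{\opi}{\overline{\pi}}

\title[Indecomposable summands for genomic Schur functions]{Indecomposable summands of the weak Bruhat interval modules for genomic Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Yoo realized the homogeneous components of genomic Schur functions by $0$-Hecke modules $\bfG_{\lambda;m}$, split these into weak Bruhat interval modules $\bfG_E$, and asked which $\bfG_E$ are indecomposable. We answer this question and find the complete Krull--Schmidt decomposition of $\bfG_{\lambda;m}$. More generally, we decompose every weak Bruhat interval module whose interval starts at the longest element of a parabolic subgroup of the symmetric group. The summands are indexed by certain sets of descents of the top of the interval, and we give a basis and the projective cover of each. They need not be weak Bruhat interval modules. We also deduce the conjecture of Kim, Lee, and Oh on the indecomposability of $0$-Hecke modules of disconnected skew shape.
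\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Genomic tableaux were introduced by Pechenik and Yong to compute structure constants in the $K$-theory of Grassmannians. Their generating function for a fixed shape $\lambda$ is the \emph{genomic Schur function} $U_\lambda$ \cite{PY}. It is symmetric, but in general not Schur-positive. Pechenik \cite{Pec} proved that it is nevertheless a sum of fundamental quasisymmetric functions, one for each increasing gapless tableau of shape $\lambda$.

Expansions of this kind belong to the representation theory of the $0$-Hecke algebras $H_n(0)$, whose irreducible modules \cite{Nor} correspond to the fundamental quasisymmetric functions under the quasisymmetric characteristic \cite{DKLT}. Once a module with a prescribed characteristic has been constructed, a basic problem is to split it into indecomposables. This problem was solved for the dual immaculate functions in \cite{BBSSZ}, for the quasisymmetric Schur functions in \cite{Kon}, and for the extended Schur functions in \cite{Sea}. Jung, Kim, Lee, and Oh \cite{JKLO} showed that all the resulting summands are \emph{weak Bruhat interval modules} $\sfB(\sigma,\rho)$.

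Kim and Yoo \cite{KY} constructed an $H_m(0)$-module $\bfG_{\lambda;m}$ whose characteristic is the degree $m$ part of $U_\lambda$. Their main theorems express $\bfG_{\lambda;m}$ as a direct sum of weak Bruhat interval modules $\bfG_E$ and give the projective cover of each $\bfG_E$. They observed that $\bfG_E$ can decompose further, and asked when this happens \cite[Section 7(2)]{KY}. A similar question arose for the modules $X_{\lambda/\mu}$ of skew shape. Kim, Lee, and Oh \cite{KLO} conjectured that, for a disconnected shape, $X_{\lambda/\mu}$ is indecomposable exactly when no two consecutive components are ribbons. Later work has extended the results on projective covers \cite{BS}, settled the conjecture of \cite{KY} on two-row shapes \cite{Kim1}, and given an analogue of the decomposition of $\bfG_{\lambda;m}$ for stable Grothendieck polynomials \cite{Kim2}. To our knowledge, both indecomposability questions have remained open.

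The modules $\bfG_E$ and $X_{\lambda/\mu}$ have the form $\sfB(w_J,\rho)$, where $w_J$ is the longest element of a parabolic subgroup. Following \cite{CNO}, we call $[w_J,\rho]_L$ a \emph{lower descent interval}. The purpose of this paper is to decompose all modules of lower descent intervals. We obtain the following.
\begin{enumerate}[label=$\bullet$]
\item The indecomposable summands of $\sfB(w_J,\rho)$ are pairwise nonisomorphic, and are indexed by the \emph{admissible} sets $I$ with $J\subseteq I\subseteq\Des(\rho)$. Admissibility is an explicit condition on the permutation $\rho$.
\item Each summand has a basis of permutations from the interval and an explicit projective cover.
\item This gives the Krull--Schmidt decomposition of $\bfG_{\lambda;m}$ for all $\lambda$ and $m$, answers the question of Kim and Yoo, and proves the conjecture of Kim, Lee, and Oh.
\end{enumerate}

We now describe the contents in more detail. In Section~\ref{sec:main}, we define admissible sets and state the decomposition (Theorem~\ref{thm:main}) and the resulting test for indecomposability (Corollary~\ref{cor:crit}). Endomorphisms of $\sfB(w_J,\rho)$ are triangular, and we reduce the theorem to two statements about their diagonals.

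In Section~\ref{sec:split}, we show that each admissible set yields a splitting. The main tool is an idempotent of $H_n(0)$ that moves every letter but one in a single direction (Lemma~\ref{lem:g}).

Section~\ref{sec:nec} is devoted to the converse. We show that a nonconstant diagonal forces an endomorphism to displace certain letters, and that this displacement spreads from each letter to its neighbor. Following it until it stops produces the configuration required for admissibility.

In Section~\ref{sec:app}, we return to tableaux. We decompose $\bfG_{\lambda;m}$ (Theorem~\ref{thm:genomic}), classify the shapes for which every $\bfG_E$ is indecomposable (Corollary~\ref{cor:shapes}), and treat skew shapes (Theorem~\ref{thm:skew}). The last section lists some remaining problems.

\section{Preliminaries}\label{sec:prelim}

We write $[a,b]=\{k\in\mathbb Z\mid a\le k\le b\}$ and $[n]=[1,n]$. For an interval $W=[a,b]$, let $W^\circ=[a,b-1]$.

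\subsection{Words and the $0$-Hecke algebra}
We write $\gamma\in\SG_n$ as the \emph{word} $\gamma^{-1}(1)\cdots\gamma^{-1}(n)$, so that the \emph{letter} $u$ stands in \emph{position} $\gamma(u)$. This is the inverse of one-line notation. A pair $u<v$ is \emph{inverted} in $\gamma$ if $v$ precedes $u$. The \emph{descent set} $\Des(\gamma)$ consists of those $i$ for which $(i,i+1)$ is inverted. A word has a \emph{rise} at $k$ if its $k$th letter is smaller than the next one, and a \emph{fall} at $k$ if it is larger.

In the left weak order, $\gamma\le_L\rho$ means that every pair inverted in $\gamma$ is inverted in $\rho$. For $I\subseteq[n-1]$, let $\SG_I=\langle s_i\mid i\in I\rangle$, and let $w_I$ be its longest element. Then $w_I\le_L\gamma$ if and only if $I\subseteq\Des(\gamma)$. See \cite{BB} for these facts.

The algebra $H=H_n(0)$ over $\C$ is generated by idempotents $\pi_1,\dots,\pi_{n-1}$ subject to the braid relations. Put $\opi_i=\pi_i-1$. We identify the standard basis element $\pi_\gamma$ with the word $\gamma$. Multiplication is then as follows.
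\begin{enumerate}[label=$\bullet$]
\item $\pi_k\gamma$ is obtained by exchanging the letters in positions $k,k+1$ if $\gamma$ has a rise at $k$, and equals $\gamma$ otherwise.
\item $\gamma\pi_i$ is obtained by exchanging the letters $i,i+1$ if $i\notin\Des(\gamma)$, and equals $\gamma$ otherwise.
\end{enumerate}
In particular, $H\pi_i$ is spanned by the words with descent $i$. The \emph{terms} of an element of $H$ are the words that occur in it with nonzero coefficient. For an interval $W$, the subalgebra $H_W$ generated by the $\pi_i$ with $i\in W^\circ$ is again a $0$-Hecke algebra, and we identify its basis with the words on $W$.

The irreducible $H$-modules are the characters $\chi_I$ for $I\subseteq[n-1]$, where $\chi_I(\pi_i)$ is $1$ for $i\in I$ and $0$ otherwise \cite{Nor}. Let $\bfP_I$ be the projective cover of $\chi_I$. The multiplication rule shows that
\begin{equation}\label{eq:tri}
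\gamma h=\chi_{\Des(\gamma)}(h)\,\gamma+(\text{words of greater Coxeter length})\qquad(h\in H).
\end{equation}
We will use the idempotents $\epsilon_I=\sum_{w\in\SG_I}(-1)^{\ell(w)}\pi_w$. They satisfy $\pi_i\epsilon_I=\epsilon_I\pi_i=0$ for $i\in I$, and $\chi_{I'}(\epsilon_I)=1$ for $I'\cap I=\emptyset$.

The automorphism $\pi_i\mapsto\pi_{n-i}$ reverses each word and replaces each letter $u$ by $n+1-u$. It turns any statement below into its \emph{mirror image}, in which smaller and larger, and also earlier and later, are interchanged.

\subsection{Modules of lower descent intervals}
For $\sigma\le_L\rho$, the module $\sfB(\sigma,\rho)$ of \cite{JKLO} has the interval $[\sigma,\rho]_L$ as a basis. A generator acts by left multiplication, and a word outside the interval is read as $0$.

Fix $\rho\in\SG_n$ and a subset $J$ of $D:=\Des(\rho)$. A \emph{$J$-word} is a word whose descent set contains $J$. Put $K=[w_J,\rho]_L$, and let $L$ be the span of the $J$-words outside $K$. Then
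\[
M:=\sfB(w_J,\rho)=H\pi_{w_J}/L .
\]
An endomorphism $f$ of $M$ is determined by $f(w_J)$, which is fixed by $\pi_{w_J}$. Hence $f$ is induced by right multiplication by some $h\in\pi_{w_J}H\pi_{w_J}$ with $Lh\subseteq L$. By \eqref{eq:tri}, $f$ is triangular in the basis $K$, with diagonal entry $d_f(\Des(\gamma))$ at $\gamma$, where
\[
d_f(I):=\chi_I(h)\qquad(J\subseteq I\subseteq D).
\]
Each such $I$ occurs as the descent set of $w_I\in K$. Therefore $f\mapsto d_f$ is a well-defined algebra homomorphism with nilpotent kernel.

A \emph{coordinate subspace} is a subspace spanned by basis vectors.

\begin{lemma}\label{lem:lin}
Let $f$ be an idempotent operator on a finite-dimensional space $V$, triangular in some basis. Let $U$ be the span of the basis vectors with diagonal entry $0$. Then $V=fV\oplus U$. The projection $e$ onto $fV$ along $U$ preserves every $f$-stable coordinate subspace. On a quotient of two such subspaces, $e$ induces the projection attached in the same way to the map induced by $f$.
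\end{lemma}

\begin{proof}
The basis vectors in $U$ and the images under $f$ of the other basis vectors form a basis, by triangularity. Since the rank of $f$ equals its trace, $V=fV\oplus U$. In the same way $V'=fV'\oplus(U\cap V')$ for each $f$-stable coordinate subspace $V'$. This gives the other assertions.
\end{proof}

\subsection{Modules for genomic Schur functions}\label{sub:gen}
An \emph{increasing gapless tableau} is a filling of a Young diagram that strictly increases along rows and down columns, and whose set of entries is $[m]$ for some $m$. It has a \emph{descent} at $i$ if some $i$ lies in a higher row than some $i+1$. The module $\bfG_{\lambda;m}$ of \cite{KY} has as a basis such tableaux of shape $\lambda$ with largest entry $m$. The generator $\pi_i$ fixes $T$ if $i$ is not a descent. It exchanges the entries $i$ and $i+1$ if every $i+1$ lies strictly below and strictly left of every $i$. Otherwise it kills $T$.

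Let $\calE_{\lambda;m}$ be the set of classes of tableaux connected by these exchanges, and let $\bfG_E$ be the span of a class $E$. Each class has a unique tableau $T_E$ from which all its members can be reached, and a unique tableau $T'_E$ that can be reached from all of them \cite[Sections 4 and 5]{KY}. Let $J_E\subseteq[m-1]$ be the set of non-descents of $T_E$. For $u\in[m]$, call the set of boxes with entry $w_{J_E}(u)$ in $T_E$ the \emph{gene} $u$. Every $T\in E$ is constant on each gene. Let $\sfread(T)$ be the word listing the genes in increasing order of their entries, and put $\rho_E=\sfread(T'_E)$.

\begin{theorem}[{\cite[Section 5]{KY}}]\label{thm:KY}
The map $T\mapsto\sfread(T)$ is an isomorphism from $\bfG_E$ to $\sfB(w_{J_E},\rho_E)$.
\end{theorem}

\section{Admissible sets and the decomposition of $\sfB(w_J,\rho)$}\label{sec:main}

We begin with some notions that depend only on $J$ and $\rho$. Write $u\to v$ if $u<v$ and $u$ precedes $v$ in $\rho$. A set of letters is \emph{contiguous} if it occupies consecutive positions in $\rho$.
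\begin{enumerate}[label=$\bullet$]
\item A \emph{block} is a contiguous interval $[a,b]$ with $a-1\notin J$ and $b\notin J$.
\item A \emph{crossing} is a pair $(u,v)$ with $u\to v$ and $[u,v-1]\cap J\ne\emptyset$. It \emph{straddles} an interval $[p,p']$ if $u<p$ and $p'<v$.
\end{enumerate}

Now let $J\subseteq I\subseteq D$. Cutting $[n]$ between $i$ and $i+1$ for each $i\in I$ produces the \emph{runs} of $I$. Cut each run further at every $i$ such that all its letters $\le i$ precede all its letters $>i$ in $\rho$. The pieces with at least two letters are the \emph{cores} of $I$. In other words, the cores are the nontrivial components of $\rho$ restricted to the runs. Every $i\in D\setminus I$ lies in $B^\circ$ for some core $B$, and $I$ has no core only if $I=D$.

\begin{definition}\label{def:adm}
A \emph{witness} for a core $B$ of $I$ is a block $Q\supseteq B$ such that
\begin{enumerate}[label={\rm(\alph*)}]
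\item $Q$ contains every core that it meets,
\item $Q^\circ\cap I\subseteq J$, and
\item every crossing $(u,v)$ with $u,v\in Q$ straddles $B$.
\end{enumerate}
The set $I$ is \emph{admissible} if each of its cores is contiguous and has a witness.
\end{definition}

Let $\calA=\calA(J,\rho)$ be the set of admissible sets. It always contains $D$. For $I\in\calA$, put
\[
K_I=\{\gamma\in K\mid \Des(\gamma)\subseteq I,\text{ and }\Des(\gamma)\not\subseteq I'\text{ for all }I'\in\calA\text{ with }I'\subsetneq I\}.
\]
Let $\bfN_I$ be the subquotient of $M$ with basis $K_I$. Thus a generator acts by left multiplication, and a word outside $K_I$ is read as $0$. The following is our main theorem.

\begin{theorem}\label{thm:main}
Let $\rho\in\SG_n$ and $J\subseteq\Des(\rho)$.
\begin{enumerate}
\item The set $\calA$ is closed under intersection. Hence each $I'$ with $J\subseteq I'\subseteq D$ has a smallest admissible superset $\overline{I'}$.
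\item We have
\[
\sfB(w_J,\rho)\cong\bigoplus_{I\in\calA}\bfN_I ,
\]
and the $\bfN_I$ are indecomposable and pairwise nonisomorphic.
\item The projective cover of $\bfN_I$ is the direct sum of the $\bfP_{I'}$ with $\overline{I'}=I$.
\end{enumerate}
\end{theorem}

Suppose that the cores of $I$ are contiguous, and let $\rho_I$ be obtained from $\rho$ by sorting each core into increasing order. Then $[w_J,\rho_I]_L=\{\gamma\in K\mid\Des(\gamma)\subseteq I\}$, and $\sfB(w_J,\rho_I)$ is a quotient of $M$. The theorem rests on two propositions, proved in Sections~\ref{sec:split} and~\ref{sec:nec}.

\begin{proposition}\label{prop:suff}
If $I$ is admissible, then the projection $M\to\sfB(w_J,\rho_I)$ splits.
\end{proposition}

\begin{proposition}\label{prop:nec}
If $f\in\End(M)$ and $I$ is maximal under inclusion with $d_f(I)\ne0$, then $I$ is admissible.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
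Let $\calD=\{d_f\mid f\in\End(M)\}$, and let $\delta_I$ be the indicator function of $\{I'\mid J\subseteq I'\subseteq I\}$. By Proposition~\ref{prop:suff}, $\delta_I\in\calD$ for $I\in\calA$. If $0\ne d\in\calD$ and $I$ is maximal in the support of $d$, then $I\in\calA$ by Proposition~\ref{prop:nec}. Subtracting $d(I)\delta_I$ shrinks the lower set generated by the support. Hence the $\delta_I$ with $I\in\calA$ form a basis of $\calD$. Since $\delta_I\delta_{I'}=\delta_{I\cap I'}$, Proposition~\ref{prop:nec} also gives (1).

List $\calA$ as $I_1,\dots,I_r$, with each set after its proper subsets. Let $U_j$ be the span of $K_{I_j}\cup\dots\cup K_{I_r}$, and put $U_{r+1}=0$. Descent sets grow along $\le_L$, so $U_j$ is a submodule, and $U_j/U_{j+1}=\bfN_{I_j}$. The idempotent $1-\prod_{i<j}(1-\delta_{I_i})$ of $\calD$ lifts to an idempotent of $\End(M)$. By Lemma~\ref{lem:lin}, its image is a complement to $U_j$. Hence $M\cong\bigoplus_j\bfN_{I_j}$.

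Each $\bfN_I$ is nonzero, since $w_I\in K_I$. On the other hand, $\End(M)$ modulo its radical is $\calD\cong\C^r$. So $M$ has exactly $r$ indecomposable summands, and they are pairwise nonisomorphic. This proves (2).

A homomorphism $M\to\chi_{I'}$ is a multiple of $\gamma\mapsto\chi_{I'}(\gamma)$. This map is well defined and nonzero exactly when $J\subseteq I'\subseteq D$. It is supported on words with descent set inside $I'$, and is nonzero on $w_{I'}$. It therefore factors through $M/U_j\cong\bigoplus_{i<j}\bfN_{I_i}$ exactly when $\overline{I'}\in\{I_1,\dots,I_{j-1}\}$. So the top of $\bfN_I$ is the sum of the $\chi_{I'}$ with $\overline{I'}=I$, which gives (3).
\end{proof}

To test indecomposability, it suffices to examine one block at a time. By a \emph{smallest witness} of $I\in\calA\setminus\{D\}$ we mean one of least size among all witnesses for all its cores.

\begin{lemma}\label{lem:min}
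A smallest witness $Q$ is a witness for every core that it contains.
\end{lemma}

\begin{proof}
If $Q'$ is a witness for a core $B\subseteq Q$, then so is $Q\cap Q'$. Hence $Q\cap Q'=Q$.
\end{proof}

For a block $Q$, put $I_Q=D\setminus(Q^\circ\setminus J)$. Outside $Q$, the runs of $I_Q$ increase in $\rho$. As $Q$ is contiguous, the cores of $I_Q$ lie in $Q$. They are the cores of $J\cap Q^\circ$ for the word $\rho|_Q$.

\begin{corollary}\label{cor:crit}
The module $\sfB(w_J,\rho)$ is decomposable if and only if there is a block $Q$ such that $Q^\circ$ meets $D\setminus J$, and each core of $I_Q$ is contiguous and is straddled by every crossing in $Q$.
\end{corollary}

\begin{proof}
For such a block, $I_Q$ is admissible and different from $D$. Conversely, let $Q$ be a smallest witness of an admissible set $I\ne D$. By (a) and (b), the cores of $I$ in $Q$ are the cores of $I_Q$, and Lemma~\ref{lem:min} applies.
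\end{proof}

If $Q$ has no crossing, then the runs of $J\cap Q^\circ$ are contiguous, and so are their cores. In this case the only condition is that $Q^\circ$ meets $D\setminus J$.

\section{Construction of the splittings}\label{sec:split}

The goal of this section is to prove Proposition~\ref{prop:suff}.

\subsection{A one-directional idempotent}
Fix a letter $a$, and define $g_k\in H_{[a,k]}$ by
\[
g_a=0,\qquad g_{k+1}=\pi_k+\opi_k\,g_k\,\pi_k .
\]
The recursion is patterned on that of the Jucys--Murphy elements. For another explicit family of idempotents in $H_n(0)$, see Denton \cite{Den}.

\begin{lemma}\label{lem:g}
Let $p>a$ and $g=g_p$.
\begin{enumerate}
\item We have $g\in H\pi_{p-1}$ and $\pi_{p-1}g=\pi_{p-1}$. Also $\chi_I(g)=\chi_I(\pi_{p-1})$ for every $I$.
\item If $a\le i<p$ and $i\in\Des(\gamma)$, then every term of $\gamma g$ has descent $i$.
\item No letter $u<p$ stands earlier in a term of $\gamma g$ than it does in $\gamma$.
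\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $\pi_k\opi_k=0$.

For (2), we show by induction on $k$ that $\pi_ig_{k+1}\in H\pi_i$ for $a\le i\le k$. The case $i=k$ is (1). If $i\le k-2$, then $\pi_i$ commutes with $\pi_k$, and the induction hypothesis applies. For $i=k-1$, write $s=\pi_{k-1}$, $t=\pi_k$, $\bar s=s-1$, and $\bar t=t-1$. We have $s\bar ts t=sts-st$ and $s\bar t\bar s=\bar t\bar st$, and $t$ commutes with $g_{k-1}$. Therefore
\[
s\,g_{k+1}=st+s\bar t\,(s+\bar s g_{k-1}s)\,t=sts+\bar t\bar s\,g_{k-1}\,sts\in Hs .
\]

For (3), use induction again. The assertion is clear for the summand $\pi_k$ of $g_{k+1}$. The second summand kills $\gamma$ unless $k$ and $k+1$ stand in positions $i<j$, respectively. None of its three factors moves a letter smaller than $k$ to an earlier position. After the factors $\opi_k$ and $g_k$, the letter $k+1$ is in position $i$ or $j$. The factor $\pi_k$ then puts $k$ in the later of the positions held by $k$ and $k+1$. This position is at least $i$.
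\end{proof}

\subsection{Splitting off a smallest witness}
Let $I\ne D$ be admissible, and let $Q=[a,b]$ be a smallest witness. Call a core $[p,p']$ \emph{left-attached} if $p-1\in J$, and \emph{right-attached} if $p'\in J$.

\begin{lemma}\label{lem:types}
Suppose that $Q$ contains a crossing. Then each core in $Q$ is attached on exactly one side. Moreover, $Q$ contains either one core, or two cores of which the smaller is right-attached and the larger is left-attached.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a crossing in $Q$. It straddles every core in $Q$, by Lemma~\ref{lem:min}. No such core is a block, since it would be a smaller witness. So each is attached on at least one side.

Suppose that $B=[p,p']\subseteq Q$ is left-attached. Since $u$ precedes $v$, we have $u\to p$ or $p\to v$. Neither pair straddles $B$, so neither is a crossing. As $p-1\in J$, it follows that $p\to v$ and $[p,v-1]\cap J=\emptyset$. Hence $B$ is not right-attached, and any larger core in $Q$ would be a block. So a left-attached core is the largest core in $Q$. By the mirror argument, a right-attached core is the smallest.
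\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suff}]
We use induction on the number of cores; the case $I=D$ is trivial. Let $\rho'$ be obtained from $\rho$ by sorting the cores in $Q$. Then $I$ is admissible for $\rho'$ and has fewer cores, so it suffices to split $M\to\sfB(w_J,\rho')$. We will find $h\in H_Q$ with $\chi_J(h)=1$ such that, for every $J$-word $\gamma$,
\begin{enumerate}[label={\rm(\roman*)}]
\item all terms of $\gamma h$ are $J$-words, and
\item if $\gamma\not\le_L\rho'$, then no term of $\gamma h$ is $\le_L\rho$.
\end{enumerate}
Right multiplication by $h$ then induces a homomorphism $\sfB(w_J,\rho')\to M$. Every $\gamma\in[w_J,\rho']_L$ has $\Des(\gamma)\cap Q^\circ=J\cap Q^\circ$. So by \eqref{eq:tri}, the composite of this homomorphism with the projection is unitriangular, and the projection splits.

Elements of $H_Q$ only permute the letters of $Q$ among their positions. Since $Q$ is a block, it suffices to check (i) for the descents in $J\cap Q^\circ$. It also suffices to check (ii) when $\gamma$ inverts a pair in $Q$ that is not inverted in $\rho'$. Such a word either has a descent in $Q^\circ\setminus J$ or inverts a crossing in $Q$.

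\smallskip\noindent
\emph{Case 1: $Q$ contains no crossing.} Take $h=\epsilon_{Q^\circ\setminus J}\,\pi_{w_{J\cap Q^\circ}}$. The first factor kills every word with a descent in $Q^\circ\setminus J$, and the second ensures (i).

\smallskip
In the remaining cases we use Lemma~\ref{lem:types}. Suppose that $[p,p']$ is a left-attached core in $Q$. Then $p'\notin J$ and $D\cap[p',b-1]\subseteq J$. Let $g'\in H_{[p,b]}$ be the mirror image of the element in Lemma~\ref{lem:g}, so that $\pi_pg'=\pi_p$ and $g'$ moves no letter larger than $p$ to a later position. Put
\[
x=(1-g')\,\epsilon_{[p+1,\,p'-1]}\in H_{[p,b]}.
\]
Then $\chi_J(x)=1$, and $x$ moves no letter larger than $p'$ to a later position. It also preserves each descent in $J\cap[p,b-1]$, because these descents exceed $p'$. Finally, we claim:
\begin{equation}\label{eq:x}
\parbox{0.82\textwidth}{if $\gamma$ has a descent $i\in[p,b-1]\setminus J$, then every term of $\gamma x$ inverts a pair $u\to v$ with $u>p$.}
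\end{equation}
If $i=p$, then $\gamma(1-g')=0$. If $i>p$, then every term of $\gamma(1-g')$ has descent $i$. For $i<p'$ these terms are killed by the second factor of $x$. For $i>p'$ they keep the descent $i\notin D$. For $i=p'$, the letter $p'+1$ precedes some $u\in[p+1,p']$ in each term of $\gamma x$. Here $u\to p'+1$, since $p'\notin D$ and the core is contiguous. This proves \eqref{eq:x}.

\smallskip\noindent
\emph{Case 2: $Q$ contains a crossing and one core.} By symmetry, assume that the core $[p,p']$ is left-attached. Take $h=xg_p$, where $g_p\in H_{[a,p]}$. Then $\chi_J(h)=1$, and (i) follows from Lemma~\ref{lem:g}(1),(2). A descent $i\ge p$ outside $J$ is handled by \eqref{eq:x}, since $g_p$ does not move letters larger than $p$. A descent $i<p$ in $Q^\circ\setminus J$ satisfies $i\le p-2$ and $i\notin D$, and it survives both factors. If $\gamma$ inverts a crossing $(u,v)$ in $Q$, then $u<p$ and $v>p'$. Under $h$, the letter $u$ does not move earlier and $v$ does not move later, so the pair stays inverted.

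\smallskip\noindent
\emph{Case 3: $Q$ contains a crossing and two cores $[r',r]$ and $[p,p']$, with $r<p$.} Let $y\in H_{[a,r]}$ be the mirror image of $x$ for the right-attached core $[r',r]$. Take
\[
h=x\,y\,\epsilon_{[r,p-1]\setminus J}\,\pi_{w_{J\cap[r,p-1]}}.
\]
The last two factors move only letters in $[r,p]$. Again $\chi_J(h)=1$ and (i) holds. Descents $i\ge p$ and $i<r$ outside $J$ are handled by \eqref{eq:x} and its mirror image. Any other descent in $Q^\circ\setminus J$ has $r<i<p-1$, because $r,p-1\in J$. It survives $xy$, and the third factor then kills the word. A crossing $(u,v)$ in $Q$ has $u<r'$ and $v>p'$, so it stays inverted as in Case 2.
\end{proof}

\section{Endomorphisms force admissibility}\label{sec:nec}

In this section we prove Proposition~\ref{prop:nec}. Fix $f$ and $I$ as in its statement. Runs and cores are those of $I$.

\subsection{Contiguity of the cores}

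\begin{lemma}\label{lem:h}
There is an idempotent $h\in\pi_{w_J}H\pi_{w_J}$ such that $Lh\subseteq L$, $\chi_I(h)=1$, and $\chi_{I'}(h)=0$ for all $I'$ with $I\subsetneq I'\subseteq[n-1]$.
\end{lemma}

\begin{proof}
Start with an element $h$ inducing $f$. If $J\subseteq I'\not\subseteq D$, then $\pi_{w_{I'}}\in L$, and $\chi_{I''}(\pi_{w_{I'}})$ is $1$ or $0$ according as $I'\subseteq I''$ or not. Add multiples of these elements to $h$, in order of increasing $|I'|$, to make $\chi_{I'}(h)=0$ for all such $I'$. This does not change $f$. Now replace $h$ by its Fitting idempotent. This is a polynomial in $h$ without constant term, whose character values are $1$ where those of $h$ are nonzero, and $0$ elsewhere.
\end{proof}

Fix such an $h$. For $S\subseteq[n-1]$, let $h^S$ be its image under the algebra homomorphism that fixes $\pi_i$ for $i\in S$ and sends $\pi_i$ to $\chi_I(\pi_i)$ for $i\notin S$. Then $h^S$ is idempotent, and
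\begin{equation}\label{eq:hS}
\chi_{I'}(h^S)=\chi_{I'\cup(I\setminus S)}(h)\qquad(I'\subseteq S).
\end{equation}

\begin{lemma}\label{lem:contig}
Every core is contiguous.
\end{lemma}

\begin{proof}
Let $S=[n-1]\setminus I$. In the subalgebra generated by the $\pi_i$ with $i\in S$, the idempotent $\epsilon_S$ is central. By \eqref{eq:hS}, it has the same character values as $h^S$. Commuting idempotents with nilpotent difference are equal, so $h^S=\epsilon_S$.

Let $\rho_0$ be obtained from $\rho$ by sorting the letters of each run within the positions they occupy. Thus $\rho=\rho_0w$ with $w\in\SG_S$, and the lengths add. Let $\gamma$ lie in the right weak interval from $\rho_0$ to $\rho$, and let $i\in I$. Along a chain from $\gamma$ up to $\rho$, only letters of a common run are exchanged. The letter $i$ is the largest of its run, so it can only move earlier, and likewise $i+1$ can only move later. Since $i\in\Des(\rho)$, it follows that $i\in\Des(\gamma)$.

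Consider the subquotient of the right regular module that has this interval as a basis. Each $\pi_i$ with $i\in I$ acts on it as the identity, so $h$ acts as $\epsilon_S$. Hence $\rho$ has coefficient $\pm1$ in $\rho_0h$. Since $\rho_0$ is a $J$-word and $Lh\subseteq L$, we get $\rho_0\le_L\rho$.

The word $\rho_0$ inverts no pair within a run, while $\rho$ inverts $\ell(w)=\ell(\rho)-\ell(\rho_0)$ such pairs. So letters from different runs are in the same order in $\rho_0$ and $\rho$. Consequently, if $z$ lies outside a run $R$, the letters of $R$ that precede $z$ in $\rho$ are the smallest letters of $R$. Thus $z$ does not separate two letters of a core in $R$. Neither does a letter of $R$ outside that core.
\end{proof}

\subsection{Windows and active pairs}
From now on, ``precedes'', ``follows'', ``first'', and ``last'' refer to $\rho_I$ unless another word is named. Define a partial order on $[n]$ by $u\prec v$ if $u$ precedes $v$ in both $w_I$ and $\rho_I$. Explicitly,
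\[
u\prec v\iff(u<v\text{ and $u$ precedes $v$})\ \text{ or }\ (u>v\text{ and }[v,u-1]\subseteq I).
\]
Thus $i+1\prec i$ for $i\in I$, and $i\prec i+1$ for $i\notin I$. The relation $u\to v$ implies $u\prec v$. The converse holds if $u<v$ do not lie in a common core.

Fix a core $B=[p,p']$. We must find a witness for it. A \emph{window} is an interval $W=[a,b]\supseteq B$ such that
\begin{enumerate}[label={\rm(W\arabic*)}]
\item $W^\circ\cap I\subseteq J$,
\item if $a-1\in I$, then $a-1$ follows all of $W$, and
\item if $b\in I$, then $b+1$ precedes all of $W$.
\end{enumerate}
A window is convex for $\prec$. Indeed, if $w>b$ and $w\prec v$ for some $v\in W$, then $b\in I$ and $w\preceq b+1$, so $w$ precedes all of $W$. The case $w<a$ is the mirror image.

A $J$-word on $W$ is a word on $W$ whose descent set contains $J\cap W^\circ$. Let $K_W$ be the set of those that are $\le_L\rho|_W$, and let $M_W$ be the interval module with basis $K_W$.

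\begin{lemma}\label{lem:window}
Let $W=[a,b]$ be a window.
\begin{enumerate}
\item Right multiplication by $h^{W^\circ}$ induces an idempotent $f_W\in\End(M_W)$. Its diagonal entry at $\alpha$ is $1$ if $\alpha$ is a linear extension of $(W,\prec)$, and $0$ otherwise.
\item Suppose that $z<a-1$ and $W\cup\{z\}$ is convex. For each $k$, the span of the words in $K_W$ having a letter $v\succ z$ among their first $k$ letters is $f_W$-stable.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=\emptyset$ in (1) and $Z=\{z\}$ in (2). Choose a linear extension of $\prec$ in which the convex set $W\cup Z$ is consecutive. For a word $\alpha$ on $W$, form $\hat\alpha$ by replacing this segment with $\alpha$; in (2), also insert $z$ after the first $k$ letters of $\alpha$. Since $a-1,b+1\notin Z$, an index $i\notin W^\circ$ is a descent of $\hat\alpha$ exactly when $i\in I$.

Let $i\notin W^\circ$. If $i\in I$, then $\hat\alpha\pi_i=\hat\alpha$. If $i\notin I$, then $\hat\alpha\pi_i$ has two positions whose letters decrease, although they increase in every $\hat\beta$. Further right multiplication by generators cannot undo this. Hence the coefficient of $\hat\beta$ in $\hat\alpha h$ equals that of $\beta$ in $\alpha h^{W^\circ}$.

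In (1), $\hat\alpha$ is a $J$-word exactly when $\alpha$ is one, and $\hat\alpha\in K$ exactly when $\alpha\in K_W$. So $f_W$ is well defined. By (W1) and \eqref{eq:hS}, its diagonal entry at $\alpha\in K_W$ is $1$ if $\Des(\alpha)=I\cap W^\circ$, and $0$ otherwise. The former words are the linear extensions of $(W,\prec)$.

In (2), convexity implies that $z$ is not in the same run as $a$. So for $v\in W$, the relations $z\prec v$ and $z\to v$ are equivalent. For $\alpha\in K_W$, it follows that $\hat\alpha\in L$ if $\alpha$ has a letter $v\succ z$ among its first $k$ letters, and $\hat\alpha\in K$ otherwise. Now use $Lh\subseteq L$.
\end{proof}

The words of $K_W$ that are not linear extensions span a submodule of $M_W$. Let $e_W$ be the projection onto the image of $f_W$ along this submodule, as in Lemma~\ref{lem:lin}. It is a module endomorphism.

Call a word $\beta$ on $W$ \emph{allowed} if $\beta\le_L\rho|_W$ and $\beta$ inverts no pair in a core other than $B$. Thus an allowed word may invert a pair $u<v$ not contained in $B$ precisely when $u\not\prec v$. For a $J$-word $\alpha$ and an allowed word $\beta$, define
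\[
\kappa_W(\alpha,\beta)=\text{the coefficient of $\beta$ in $e_W(\alpha)$},
\]
which is understood to be $0$ if $\alpha\notin K_W$ or $\beta\notin K_W$. The pair $(\alpha,\beta)$ is \emph{active} if $\kappa_W(\alpha,\beta)\ne0$. In that case $\alpha$ is a linear extension of $(W,\prec)$ and $\beta$ is a $J$-word. We drop the subscript when the window is clear.

\begin{lemma}\label{lem:rules}
Let $W=[a,b]$ be a window.
\begin{enumerate}
\item If $\alpha$ has a fall at $k$ and $\beta$ has a rise at $k$, then $\kappa(\alpha,\beta)=0$.
\item Suppose that the $J$-word $\alpha$ and the word $\beta$ both have a rise at $k$. Let $\alpha',\beta'$ be obtained by exchanging the letters in positions $k,k+1$. If $\beta'$ is allowed, then
\[
\kappa(\alpha',\beta')=\kappa(\alpha,\beta)+\kappa(\alpha,\beta').
\]
\item Let $W^+=W\cup\{z\}$ be a window, where $z\in\{a-1,b+1\}$. For a word $\alpha$ on $W$, put $\alpha^+=z\alpha$ if $z$ is below its neighbor in $W$ in the order $\prec$, and $\alpha^+=\alpha z$ otherwise. Then $\kappa_{W^+}(\alpha^+,\beta^+)=\kappa_W(\alpha,\beta)$.
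\item Suppose that $z<a-1$, the set $W\cup\{z\}$ is convex, and $(\alpha,\beta)$ is active. If $\alpha$ has a letter $v\succ z$ among its first $k$ letters, then so does $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) express that $e_W$ commutes with $\pi_k$. Part (4) follows from Lemmas~\ref{lem:window}(2) and~\ref{lem:lin}.

For (3), note that right multiplication moves the extreme letter $z$ in only one direction. So the position of $z$ filters $M_{W^+}$ by $f_{W^+}$-stable coordinate subspaces. By (W2) and (W3), the map $\alpha\mapsto\alpha^+$ identifies $K_W$ with the basis of one layer, and it preserves allowed words. On this layer the additional generator $\pi_i$ acts from the right as $\chi_I(\pi_i)$. Hence $f_{W^+}$ induces $f_W$, and $e_{W^+}$ induces $e_W$ by Lemma~\ref{lem:lin}.
\end{proof}

Call $W=[a,b]$ \emph{left-open} if there is an active pair $(\alpha,\beta)$ in which $a$ stands later in $\beta$ than in $\alpha$. The mirror notion is \emph{right-open}: $b$ stands earlier in $\beta$ than in $\alpha$.

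\begin{lemma}\label{lem:open}
The following statements and their mirror images hold.
\begin{enumerate}
\item The core $B$ is a left-open window.
\item If $[a,b]$ is a left-open window and $[a,b+1]$ is a window, then $[a,b+1]$ is left-open.
\item If $W=[a,b]$ is left-open and $a$ is the last letter of $W$, then there is an active pair $(\alpha,\beta)$ in which $\beta$ ends with $a$ and $\alpha$ does not.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The core is a window by Lemma~\ref{lem:contig}. Let $\alpha$ be the increasing word on $B$. Every generator kills $e_B(\alpha)$, in which $\alpha$ has coefficient $1$. By Lemma~\ref{lem:rules}(2), $\kappa(\alpha,\beta)=\pm1$ for all $\beta\in K_B$. Take $\beta=\rho|_B$, which does not begin with $p$ because $B$ is a core.

(2) This follows from Lemma~\ref{lem:rules}(3).

(3) Among the active pairs showing that $W$ is left-open, choose one in which the position $k$ of $a$ in $\beta$ is greatest. Suppose that $k<|W|$. Then $\beta$ has a rise at $k$, and so does $\alpha$, by Lemma~\ref{lem:rules}(1). The word $\beta'$ is allowed because $a$ is last. By Lemma~\ref{lem:rules}(2), one of $(\alpha',\beta')$ and $(\alpha,\beta')$ is active. This contradicts the choice of $k$.
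\end{proof}

\subsection{Arms}
Let $V=[s,t]$ be a left-open window with $s-1\in J$. Call a letter \emph{late} if it follows all of $V$, and \emph{early} if it precedes all of $V$. By (W2), $s-1$ is late. Let $a\le s-1$ be least such that all letters of $[a,s-1]$ are late and $[a,s-1]\cap I\subseteq J$. We call $[a,s-1]$ the \emph{left arm} of $V$. Note that $a-1\notin J$, since otherwise $a-1$ would follow $a$ and be late.

\begin{lemma}\label{lem:arm}
Let $k$ lie in the left arm of $V$.
\begin{enumerate}
\item The interval $[k,t]$ is a left-open window.
\item If $u<k$ is late and $u\prec k$, then $u$ lies in the arm and in the run of $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1), together with the following statement, by descending induction on $k$.
\begin{equation}\label{eq:star}
\text{If $u<k$ is late and $u\prec k$, then $k-1\notin I$ and $u\preceq k-1$.}
\end{equation}
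In the situation of \eqref{eq:star}, the letter $k-1$ is late and hence lies in the arm. So (2) follows by iteration.

Put $W=[k+1,t]$ and $W^+=[k,t]$. By induction, $W$ is a left-open window. Iterating \eqref{eq:star} for the letters of the arm larger than $k$ gives:
\begin{equation}\label{eq:dag}
\parbox{0.82\textwidth}{if $u\le k$ is late and $u\prec v$ for some $v\in W^+$, then $v<s$ and $u\preceq k\prec k+1\prec\dots\prec v$.}
\end{equation}
The letters $k,\dots,v$ in \eqref{eq:dag} lie outside $B$, so they occur in this order in every allowed word.

\smallskip\noindent
\emph{Step 1: $W^+$ is a window.} Condition (W1) is clear, and (W3) is inherited from $V$. If $k-1\in I$, then $k-1$ follows $k$ and is late. If it preceded a letter of $W^+$, then \eqref{eq:dag} would give $k-1\prec k$, which is false. So (W2) holds.

\smallskip\noindent
\emph{Step 2: $W^+$ is left-open.} Suppose not. Take an active pair $(\alpha,\beta)$ for $W$ such that $k+1$ is in position $i$ in $\alpha$ and in a later position in $\beta$. Let $\alpha^j,\beta^j$ be obtained by inserting $k$ after the first $j$ letters. Whenever $\alpha^j$ is a $J$-word and $\beta^{j+1}$ is allowed, our supposition gives $\kappa(\alpha^j,\beta^{j+1})=0$. Lemma~\ref{lem:rules}(2) then yields
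\begin{equation}\label{eq:slide}
\kappa(\alpha^{j+1},\beta^{j+1})=\kappa(\alpha^j,\beta^j).
\end{equation}

If $k\in J$, then $k$ follows all of $W$, so every $\beta^j$ is allowed. Hence \eqref{eq:slide} holds for $j\ge i$. By Lemma~\ref{lem:rules}(3),
\[
\kappa(\alpha^i,\beta^i)=\kappa(\alpha k,\beta k)\ne0 .
\]
But $k$ precedes $k+1$ in $\beta^i$, so $\beta^i$ is not a $J$-word.

If $k\notin J$, then $k\notin I$, and every $\alpha^j$ is a $J$-word. By \eqref{eq:dag}, no letter $v\succ k$ occurs among the first $i$ letters of $\beta$. So $\beta^j$ is allowed for $j\le i$, and
\[
\kappa(\alpha^i,\beta^i)=\kappa(k\alpha,k\beta)\ne0 .
\]
But $k+1$ precedes $k$ in $\alpha^i$, so $\alpha^i$ is not a linear extension. Both cases are impossible.

\smallskip\noindent
\emph{Step 3: proof of \eqref{eq:star}.} Let $u$ be the last counterexample. Clearly $u\ne k-1$. We claim that $W^+\cup\{u\}$ is convex. Let $v\in W^+$ and $w\notin W^+\cup\{u\}$. A chain $v\prec w\prec u$ contradicts the convexity of $W^+$, as $u\prec k$. Suppose that $u\prec w\prec v$. Then $w$ is late, so $w>t$ is excluded by (W3). Thus $w<k$, and $w\prec k$ by \eqref{eq:dag}. By the choice of $u$, we have $k-1\notin I$ and $w\preceq k-1$. Then $u$ is not a counterexample. This proves the claim.

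By Step 2, there is an active pair for $W^+$ in which $k$ is in position $i$ in $\alpha$ and in a later position in $\beta$. By Lemma~\ref{lem:rules}(4), some $v\succ u$ is among the first $i$ letters of $\beta$. By \eqref{eq:dag}, so is $k$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:partial}
Suppose also that every letter larger than $t$ outside the run of $t$ is early or late. If a late letter larger than $t$ precedes some letter of the left arm, then it lies in the run of $t$.
\end{lemma}

\begin{proof}
Suppose not, and let $z$ be the first of the late letters larger than $t$ outside the run of $t$. Then $z$ precedes some letter of the arm. Let $m$ be the largest letter of the arm that follows $z$. Let $b\ge t$ be the largest letter of the run of $t$ that precedes $z$. All letters of $W=[m,b]$ other than $m$ precede $z$, so $m$ is the last letter of $W$. By the hypothesis and the choices of $b$ and $z$,
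\begin{equation}\label{eq:early}
\text{a letter larger than $b$ that precedes $z$ is early, and so precedes all of $W$.}
\end{equation}

Condition (W2) holds for $W$ because $m$ is last. If $b\in I$, then $b+1$ precedes $b$, so (W3) follows from \eqref{eq:early}. Thus $W$ is a window, and so is $[m,b']$ for $t\le b'\le b$. By Lemmas~\ref{lem:arm}(1) and~\ref{lem:open}(2), $W$ is left-open. Also $z\ne b+1$, since $b+1$ either lies in the run of $t$ or precedes $b$.

We check that $W\cup\{z\}$ is convex. If $z\prec v\in W$, then $v=m$ and $[m,z-1]\subseteq I$, which is impossible because $B^\circ\cap I=\emptyset$. Suppose that $v\prec w\prec z$ with $v\in W$ and $w\notin W$. If $w<m$, then $m\prec w$, so $w$ follows $z$, which is false. If $w>b$, then $w$ precedes $v$ by \eqref{eq:early}, which is also false.

By Lemma~\ref{lem:open}(3), there is an active pair in which $\beta$ ends with $m$ and $\alpha$ ends with another letter $\ell$. Then $\ell\prec z$. The mirror image of Lemma~\ref{lem:rules}(4) gives $m\prec z$, a contradiction.
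\end{proof}

\subsection{Construction of a witness}

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
By Lemma~\ref{lem:contig}, it remains to find a witness for $B=[p,p']$. If $p-1,p'\notin J$, then $B$ is its own witness. By symmetry, we may therefore assume that $p-1\in J$. In this proof, ``early'' and ``late'' are relative to $B$. Every letter outside $B$ is one or the other.

\smallskip\noindent
\emph{Step 1: the left arm.} Let $[a,p-1]$ be the left arm of $B$. Let $q$ be the largest late letter greater than $p'$ that precedes some letter of the arm, and put $q=p'$ if there is none. By Lemma~\ref{lem:partial}, $[p,q]$ lies in one run. So some letter of the arm follows all of $[p,q]$.

A late letter smaller than $a$ follows the whole arm, by Lemma~\ref{lem:arm}(2). A late letter larger than $q$ does so by the choice of $q$. Hence
\begin{equation}\label{eq:out}
\text{every letter outside $[a,q]$ is early or follows all of $[a,q]$.}
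\end{equation}
Let $(u,v)$ be a crossing in $[a,q]$. Then $u<p$, since $[p,q]$ lies in one run. The case $v<p$ is excluded by Lemma~\ref{lem:arm}(2), and the case $v\in B$ is excluded because $u$ is late. So the crossing straddles $B$.

No core contains both $a-1$ and $a$, for then $a-1$ would be late and outside $I$, contrary to the minimality of $a$. No core contains both $q$ and $q+1$, by the maximality of $q$ and Lemma~\ref{lem:contig}. Thus $[a,q]$ contains every core that it meets. By \eqref{eq:out} it occupies consecutive positions in $\rho_I$, and hence in $\rho$. If $q\notin J$, it is a witness. From now on, assume that $q\in J$.

\smallskip\noindent
\emph{Step 2: a right-open window.} Let $m$ be the largest letter of the arm that follows $q$, and put $V=[m,q]$. Then $m$ is the last letter of $V$. In particular, $m+1$ precedes $m$, so $m\in J$. The letter $q+1$ precedes $q$, so it is early by \eqref{eq:out}. Hence $[m,b']$ is a window for $p'\le b'\le q$.

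We claim that $V$ is right-open. If $q=p'$, then $m=p-1$, and the claim follows from the mirror images of Lemma~\ref{lem:open}(1),(2). If $q>p'$, then $[m,q-1]$ is left-open. By Lemma~\ref{lem:open}(3), it has an active pair $(\alpha\ell,\beta m)$ with $\ell\ne m$. The word $\beta qm$ is allowed, while $\ell\prec q$. So Lemma~\ref{lem:rules}(2) gives
\[
0=\kappa(\alpha q\ell,\beta qm)=\kappa(\alpha\ell q,\beta mq)+\kappa(\alpha\ell q,\beta qm).
\]
The first summand is nonzero by Lemma~\ref{lem:rules}(3). So the second is nonzero, which proves the claim.

Let $[q+1,b]$ be the right arm of $V$, defined as the mirror image of the left arm. Since $B$ comes first in $V$, the letters preceding all of $V$ are exactly the early ones. By the mirror image of Lemma~\ref{lem:arm}(2), the right arm contains no crossing, and each early letter larger than $b$ precedes the whole right arm.

\smallskip\noindent
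\emph{Step 3: each early letter smaller than $m$ precedes the whole right arm.} Suppose not, and let $u$ be the last of the early letters smaller than $m$. By Lemma~\ref{lem:arm}(2), a late letter smaller than $m$ outside the run of $m$ follows $m$, and hence all of $V$. So the mirror image of Lemma~\ref{lem:partial} applies to $V$, and shows that $u$ lies in the run of $m$.

Let $m'$ be the smallest letter of the right arm that precedes $u$. Then $m'$ is the first letter of $[u,m']$, and all its other letters follow $u$ or equal it. Each $[k,m']$ with $u\le k\le m$ is a window. The only point to check is (W2) when $k=u$ and $u-1\in I$. In that case $u-1$ follows $u$, so it is late, and therefore follows all of $V$ and all of $[u,m']$.

By the mirror images of Lemmas~\ref{lem:arm}(1) and~\ref{lem:open}(3), the window $[m,m']$ has an active pair in which $\beta$ begins with $m'$ and $\alpha$ begins with some $\ell\ne m'$. Choose such a pair with $\alpha$ of least Coxeter length. Suppose that $\alpha$ has a fall at a position $k\ge2$, and that exchanging these two letters leaves a $J$-word. Then Lemma~\ref{lem:rules}(1),(2) produces a shorter pair of the same kind. So each fall of $\alpha$ at a position $k\ge2$ is a factor $(j+1)\,j$ with $j\in J$. The smallest letter $m$ does not begin $\alpha$, because $m\in J$. Reading backwards from it, we find
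\[
\alpha=\ell\,(m+r)\cdots(m+1)\,m\cdots\qquad\text{for some }r\ge0 .
\]
In particular, $\alpha$ has a fall at $1$.

We now add the letters $k=m-1,m-2,\dots,u$ in turn. Suppose that $(\ell\alpha_0,m'\beta_0)$ is active for $[k+1,m']$ and that $\ell\alpha_0$ has a fall at $1$. The word $m'k\beta_0$ is allowed, so
\[
\kappa(\ell k\alpha_0,\,m'k\beta_0)=\kappa(k\ell\alpha_0,\,km'\beta_0)+\kappa(k\ell\alpha_0,\,m'k\beta_0).
\]
The first summand is nonzero by Lemma~\ref{lem:rules}(3). The second vanishes by Lemma~\ref{lem:rules}(1), applied at position $2$. So $(\ell k\alpha_0,m'k\beta_0)$ is active, and its first word again has a fall at $1$. For $k=u$ this is impossible, because $u\prec\ell$.

\smallskip\noindent
\emph{Step 4: the witness.} Put $Q=[a,b]$. By \eqref{eq:out} and Steps 2 and 3, every letter outside $Q$ precedes or follows all of $Q$. As in Step 1, $Q$ contains every core that it meets, so it is contiguous. By the definition of the arms, $a-1,b\notin J$ and $Q^\circ\cap I\subseteq J$. The right arm contains no crossing and precedes all of $[a,q]$. Hence every crossing in $Q$ lies in $[a,q]$, and straddles $B$ by Step 1. Thus $Q$ is a witness for $B$.
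\end{proof}

\section{Applications to tableau modules}\label{sec:app}

\subsection{The indecomposable summands of $\bfG_{\lambda;m}$}
We use the notation of Subsection~\ref{sub:gen}. For $I\in\calA(J_E,\rho_E)$, let $\bfG_{E,I}$ be the subquotient of $\bfG_E$ whose basis consists of the tableaux $T\in E$ with $\overline{\Des(\sfread(T))}=I$. Theorems~\ref{thm:KY} and~\ref{thm:main} give the following.

\begin{theorem}\label{thm:genomic}
For every partition $\lambda$ and every $m$,
\[
\bfG_{\lambda;m}\cong\bigoplus_{E\in\calE_{\lambda;m}}\ \bigoplus_{I\in\calA(J_E,\rho_E)}\bfG_{E,I}.
\]
Each $\bfG_{E,I}$ is indecomposable, with projective cover $\bigoplus_{\overline{I'}=I}\bfP_{I'}$. In particular, $\bfG_E$ is indecomposable if and only if $(J_E,\rho_E)$ has no block as in Corollary~\ref{cor:crit}.
\end{theorem}

Summing these projective covers over $I$ recovers the projective cover of $\bfG_E$ found in \cite[Section 6]{KY}. The next example shows that the summands can leave the class of weak Bruhat interval modules, and that witnesses with crossings do occur.

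\begin{example}
Consider the classes $E$ and $F$ with
\[
T_E=\begin{array}{l}\begin{ytableau}1&2&3\\2&3&4\\3&5&6\\5&6\\7\end{ytableau}\end{array}
\qquad\text{and}\qquad
T_F=\begin{array}{l}\begin{ytableau}1&2&3&4&5\\2&3&4&6&7\\3&4&5&9\\5&8&9&11\\10\\11\end{ytableau}\end{array}.
\]

(1) We have $J_E=\emptyset$, $\rho_E=1235746$, and $D=\{4,6\}$. The core $\{6,7\}$ of $\{4\}$ and the core $\{4,5\}$ of $\{6\}$ are not contiguous, so $\calA=\{\emptyset,D\}$. Hence $\bfG_E$ is the sum of $\chi_\emptyset$ and a $4$-dimensional indecomposable module $\bfN$ with top $\chi_{\{4\}}\oplus\chi_{\{6\}}\oplus\chi_{\{4,6\}}$.

Suppose that $\bfN\cong\sfB(\sigma,\tau)$. A generator $\pi_k$ that fixes the cyclic vector $\sigma$ acts as $1$ on the whole top. There is no such $k$, so $\sigma$ is the identity, and $\chi_\emptyset$ is a composition factor of $\bfN$. This is false, since every tableau in the basis of $\bfN$ has a non-descent. Thus $\bfN$ is not a weak Bruhat interval module.

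(2) We have $J_F=\{6,8\}$ and $\rho_F=1\ 2\ 3\ 4\ 5\ 10\ 9\ 7\ 8\ 11\ 6$, so $D=\{6,8,9\}$. The only core of $J_F$ is $\{9,10\}$, and the smallest block containing it is $[6,11]$. The crossings in this block are $(7,11)$ and $(8,11)$, and both straddle the core. So $\bfG_F$ has two indecomposable summands.
\end{example}

\begin{corollary}\label{cor:shapes}
The modules $\bfG_E$ are indecomposable for all $m$ and all $E\in\calE_{\lambda;m}$ if and only if $\lambda$ is a hook, has at most two rows, or has the form $(a,b,b)$.
\end{corollary}

\begin{proof}
Suppose that some $\bfG_E$ is decomposable, so that there is $c\in D\setminus J_E$. Let $d_1<\dots<d_r$ be the descents of $T_E$, put $d_0=0$ and $d_{r+1}=m$, and write $c=d_j$. The genes $c$ and $c+1$ have entries $d_{j-1}+1$ and $d_{j+1}$ in $T_E$. They are exchanged on the way from $T_E$ to $T'_E$, so the second lies strictly below and strictly left of the first. The first gene therefore avoids column $1$. Hence $j>1$, and since $d_{j-1}$ is a descent, this gene has a box below row $1$. So $\lambda_2\ge2$ and $\lambda$ has at least three rows. If it has exactly three, then the second gene lies in row $3$ and its entry is not a descent. That entry is then $m$, in the box $(3,\lambda_3)$, and $\lambda_3<\lambda_2$. So $\lambda$ is not in the list.

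Conversely, let $\lambda$ have at least four rows, with $\lambda_2\ge2$. Put $T(i,j)=i+j-1$ if $i+j\le4$ and $(i,j)\ne(3,1)$, and $T(i,j)=i+j$ otherwise. Then $\pi_3$ exchanges the entries $3$ and $4$. Let $E$ be the class of $T$. If $(4,1)$ is the only box with entry $5$, then every $i<m$ is a descent of $T$. So $J_E=\emptyset\ne D$, and $[m]$ is a block without crossings. Otherwise, no other exchange is possible and $E=\{T,\pi_3T\}$. Both $\pi_2$ and $\pi_4$ act as $0$, so $\pi_3$ is a nontrivial idempotent endomorphism of $\bfG_E$.

Finally, let $\lambda$ have three rows, with $\lambda_3<\lambda_2$. Fill the subshape $(\lambda_1,\lambda_3,\lambda_3-1)$ with an increasing gapless tableau whose largest entry $k$ occupies all its corners. Fill the rest of row $2$ with $k+1,\dots,m-1$, and the box $(3,\lambda_3)$ with $m$. The entry $k$ is a descent and can never be exchanged. For this class, $[k+1,m]$ is a block on which $\rho_E$ decreases, and $m-1\notin J_E$. Now apply Corollary~\ref{cor:crit}.
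\end{proof}

\subsection{Modules of skew shape}
Number the boxes of a skew shape $\lambda/\mu$ from right to left along the rows, starting with the top row. Let $J$ consist of those $i$ for which the boxes $i$ and $i+1$ share a row. Let $\rho$ list the boxes down the columns, starting with the leftmost column. The module $X_{\lambda/\mu}$ of \cite{KLO}, spanned by the standard Young tableaux of shape $\lambda/\mu$, is isomorphic to $\sfB(w_J,\rho)$. A \emph{ribbon} is a shape with no $2\times2$ square. The case $k=0$ of the next theorem gives the conjecture of Kim, Lee, and Oh.

\begin{theorem}\label{thm:skew}
Let $k$ be the number of pairs of consecutive connected components of $\lambda/\mu$ in which both components are ribbons. Then $X_{\lambda/\mu}$ has exactly $2^k$ indecomposable summands.
\end{theorem}

\begin{proof}
The set $D\setminus J$ consists of those $c$ for which the boxes $c$ and $c+1$ lie in different components. We have $u\to v$ exactly when $u$ is strictly above and weakly left of $v$. So each crossing lies within a component, and a component contains a crossing exactly when it is not a ribbon.

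Let $Q$ be a block containing $c$ and $c+1$, where $c\in D\setminus J$. It is a union of consecutive rows. If its bottom row shared a column with the next row, then a box of that next row would stand in $\rho$ between a box of $Q$ and the box $c$. The same argument applies to the top row. So $Q$ is a union of components.

Suppose that $I$ is admissible and $c\in D\setminus I$. No crossing straddles the core containing $c$ and $c+1$, so its witness contains no crossing. Hence both components adjacent to $c$ are ribbons. Conversely, suppose that every $c\in D\setminus I$ lies between two ribbons. Each maximal string of components joined by such indices is a block without crossings, and is a witness for the cores in it. So $I$ is admissible. There are thus $2^k$ admissible sets.
\end{proof}

\section{Further avenues}

(1) We have not decomposed $\sfB(\sigma,\rho)$ for arbitrary $\sigma$. Section~\ref{sec:nec} begins by lifting an endomorphism to the projective module $H\pi_{w_J}$, and the left ideal $H\pi_\sigma$ need not be projective. It would be interesting to extend the notion of an admissible set to all intervals, and to other finite Coxeter types in the setting of \cite{BS}.

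\medskip
(2) The summands of a single $\bfG_E$ are pairwise nonisomorphic, but summands coming from different classes can be isomorphic. This already happens for $\bfG_{(2,1,1);3}$, which is a sum of two copies of one irreducible module \cite{KY}. It would be interesting to find a direct rule for the multiplicity of each indecomposable module in $\bfG_{\lambda;m}$.

\end{document}
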